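\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,bbm,hyperref}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\crem}{\mathrm{Crem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Unramified coverings of Bergman fans]{Unramified coverings of Bergman fans and hyperplane arrangement complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
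We classify unramified coverings between Bergman fans of connected matroids, and with them the finite \'etale maps between complements of connected complex hyperplane arrangements. Every covering splits into indecomposable factors. In rank at least four, each factor is an isomorphism or, up to isomorphism, a Kummer covering attached to a Cremona basis. In rank three exactly two further maps are needed: the $B_3$ arrangement covers the non-Fano arrangement with degree two, and the extended Hesse arrangement covers the Hesse arrangement with degree four.
\end{abstract}

\maketitle
\centerline{MSC(2020): 14T20, 52B40, 14N20, 14E20}

\section{Introduction}

This paper is concerned with finite maps between Bergman fans of matroids. Shaw and Werner \cite{sw} proposed to treat linear isomorphisms of coarse Bergman fans as the birational maps of matroid theory. Their main examples are the combinatorial Cremona maps. Such a map belongs to a \emph{Cremona basis}, i.e.~a basis such that every element lies on a line spanned by two basis elements. Rettenmayr and Werner \cite{rw} described the flats of matroids with a Cremona basis and determined the fan automorphisms for all Coxeter arrangements. See \cite{liu} for a recent application of Cremona maps, and \cite{kuwe} for dominant self-maps of arrangement complements.

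Beyond degree one, the first maps to understand are the unramified ones. The complement $\Omega_\A$ of a complex hyperplane arrangement has many finite \'etale covers, for instance the abelian ones used by Hirzebruch \cite{hi}. We ask when such a cover is again an arrangement complement. In that case it tropicalizes to a linear map of Bergman fans which satisfies the Riemann--Hurwitz formula at every cone of codimension one. This condition is familiar from tropical curves \cite{bbm} (see \cite{wa} for a Riemann--Hurwitz formula for skeleta of any dimension), and it makes sense for all matroids. We call the resulting maps \emph{coverings}, see Definition \ref{def:cov}.

\begin{ques}\label{ques}
Which Bergman fans cover other Bergman fans, and by which maps?
\end{ques}

In rank $2$ there is an abundance of coverings: any non-constant rational function gives one, once we remove a set of at least three points containing its critical values, together with the preimage of this set. Moreover, the fan of a parallel connection is a product. We call a simple connected matroid of rank at least $2$ \emph{prime} if it is not a non-trivial parallel connection. Our main result answers Question \ref{ques} in all ranks, without any realizability assumption.

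\begin{thm}\label{main}
Every covering $\phi\colon B_c(M)\to B_c(M')$ between Bergman fans of simple connected matroids is a product of coverings between Bergman fans of prime matroids. Assume that $M$ is prime of rank at least $3$ and that $\phi$ is not an isomorphism. Then, after composition with an isomorphism of the target with another Bergman fan, $\phi$ is one of the following:
\begin{enumerate}
\item a Kummer covering of exponent $r\geq2$ (Definition \ref{def:kummer}); in particular, $M$ has a Cremona basis;
\item a Kummer covering of exponent $r\geq 1$ onto the fan of the root system $B_3$, followed by a double covering $\phi_2$ of the fan of the non-Fano matroid;
\item a fourfold covering $\phi_3$ from the fan of the extended Hesse arrangement of $21$ lines to the fan of the Hesse arrangement of $12$ lines.
\end{enumerate}
Conversely, all these maps are coverings. Cases (2) and (3) have rank $3$.
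\end{thm}

For complex arrangements this yields a list of explicit formulas.

\begin{thm}\label{geom}
Let $\A$ and $\A'$ be essential arrangements in $\mathbb{P}^n_\C$ with connected matroids, where $n\geq2$ and the matroid of $\A$ is prime. Let $f\colon\Omega_\A\to\Omega_{\A'}$ be finite \'etale of degree greater than one. Then there is an isomorphism $g$ of $\Omega_{\A'}$ with an arrangement complement such that, in suitable homogeneous coordinates, $g\circ f$ is one of the maps
\begin{gather*}
[x_0^r:\dots:x_n^r],\\
[x^r(y^{2r}-z^{2r}):y^r(z^{2r}-x^{2r}):z^r(x^{2r}-y^{2r})],\\
[x(y^3-z^3):y(z^3-x^3):z(x^3-y^3)].
\end{gather*}
In particular, for $n\geq3$ the map $f$ is Galois with group $(\Z/r\Z)^n$.
\end{thm}

Both theorems classify coverings up to isomorphism. The question in \cite{sw,rw} about generators for the automorphism groups is a separate one, and we neither treat it nor need its answer. The maps in our list are classical, and the matroids in case (1) generalize Zaslavsky's biased expansions \cite{za2}. Our contribution is that the list is complete.

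Section \ref{sec2} introduces coverings and proves the product decomposition. Section \ref{sec:ex} constructs the examples. In section \ref{sec:rank3} we settle rank $3$ by counting ramification along the lines through an element. The two exceptional maps appear there as the equality cases of a quadratic inequality. Section \ref{sec:rank4} shows that they cannot occur locally in a prime matroid of rank $4$. Section \ref{sec:high} deduces that from rank $4$ on the ramified elements form a Cremona basis, and completes the proof of Theorem \ref{main}. In section \ref{sec:arr} we prove Theorem \ref{geom} and find that $B_n$ is the only irreducible Coxeter type of rank at least $3$ whose fan is the source of a non-invertible covering.

{\bf Notation:} Lines and planes are flats of rank $2$ and $3$. A line is \emph{long} if it has at least three elements. For flats $F\subseteq G$, the \emph{interval} $[F,G]$ is the simplification of $(M|G)/F$. Its elements, called \emph{atoms}, are the flats in $G$ which cover $F$.

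\section{Matroids, Bergman fans and coverings}\label{sec2}

Let $M$ be a simple connected matroid of rank $n+1\geq 2$ on the set $E$. We put $N_M=\Z^E/\Z\mathbbm{1}$ and write $v_T$ for the indicator vector of $T\subseteq E$. The Bergman fan $B(M)\subset N_M\otimes\R$ is the image of the set of all $w\in\R^E$ whose level sets $\{w\geq t\}$ are flats. Its coarsest fan structure $B_c(M)$ is a subfan of the normal fan of the matroid polytope. Cones of dimension $n$ and $n-1$ are called \emph{chambers} and \emph{walls}.

We use the following facts from \cite{ak,fs}. Let $\emptyset=F_0\subsetneq\dots\subsetneq F_k=E$ be the level sets of $w$. The coarse cone $\sigma$ containing $w$ in its relative interior is dual to the polytope of $M_w=\bigoplus_i(M|F_i)/F_{i-1}$. Its linear span $\langle\sigma\rangle$ is generated by the indicator vectors of the connected components of $M_w$, and the star of $B(M)$ at $w$ is $B(M_w)$. In particular, the coarse rays are generated by the vectors $v_F$ such that $M|F$ and $M/F$ are connected.

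The matroid $M$ is prime if and only if $M/i$ is connected for all $i\in E$, i.e.~if and only if every $v_i$ generates a coarse ray. The maximal prime flats of a simple matroid are its \emph{pieces}. A connected matroid is obtained from its pieces by parallel connections along a tree \cite[Section 7.1]{ox}, and restriction of coordinates identifies its Bergman fan with the product of the fans of the pieces \cite[Theorem 7.2]{sw}. Thus the quotient fan $B_c(M)/\sigma$, with the lattice induced on its linear span, is the product of the fans of all pieces of the intervals $[F_{i-1},F_i]$. It is again the fan of a connected matroid.

Let $M'$ be a second simple connected matroid of rank $n+1$. Fix fan structures on $B(M)$ and $B(M')$, and let $\phi\colon N_M\to N_{M'}$ be a homomorphism mapping every cone bijectively onto a cone. Let $\tau$ be a wall, contained in $\val(\tau)$ chambers. Modulo $\langle\tau\rangle$ these chambers have primitive generators $u_j$, whose only linear relation is $\sum u_j=0$. Write $\phi(u_j)=e_ju_j'$ with $u_j'$ primitive and $e_j\geq 1$. Then the sum of the $e_j$ over the chambers at $\tau$ lying above a given chamber at $\phi(\tau)$ does not depend on that chamber. We call it the \emph{degree} $d_\tau$.

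\begin{defi}\label{def:cov}
The map $\phi$ is a covering if every wall $\tau$ satisfies
\[\sum_j(e_j-1)=2d_\tau-2,\quad\mbox{or equivalently}\quad \val(\tau)-2=d_\tau\big(\val(\phi(\tau))-2\big).\]
\end{defi}

A covering in rank $2$ has a single wall, of some degree $d$. We call the covering \emph{trivial} if $d=1$. We call it \emph{cyclic} if $d\geq2$ and two of the $e_j$ equal $d$. These two elements are its \emph{ends}. The other elements then have $e_j=1$ and fall into fibers of size $d$.

\begin{lemma}\label{basic}
A covering for some fan structures is a covering for the coarse structures. It is surjective and induces coverings $B_c(M)/\tau\to B_c(M')/\phi(\tau)$.

For a coarse ray $\rho$, let the index $e_\rho$ be the divisibility of the image of its primitive generator. If $\tau$ is a facet of a coarse cone $\sigma$, and $\rho$ is a ray of $\sigma$ outside $\tau$, then the ray $\sigma/\tau$ of the quotient fan has index $e_\rho$.
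\end{lemma}
\begin{proof}
A wall has valence $2$ if and only if its image has. A coarse chamber is a maximal union of chambers connected through walls of valence $2$. Hence $\phi$ maps it injectively into a coarse chamber, and boundary into boundary. It is therefore mapped onto that chamber, and faces go to faces. Surjectivity follows from $d_\tau>0$, since Bergman fans are connected in codimension one. The walls of a quotient fan come from walls of $B_c(M)$, so the induced maps are coverings.

If $v_F\notin\langle\tau\rangle$, then some coordinate difference vanishes on $\tau$ and has value $1$ on $v_F$. Hence $v_F$ stays primitive modulo $\langle\tau\rangle$. Applying this to $\rho$ and $\phi(\rho)$ gives the last claim.
\end{proof}

From now on fans carry the coarse structure unless stated otherwise. A ray is \emph{ramified} if its index is greater than one.

\begin{lemma}\label{linear}
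Let $g$ be a map from $B(M)$ to a vector space. Assume that for every wall, $g$ agrees with a linear map on the union of the adjacent chambers. Then $g$ is the restriction of a linear map.
\end{lemma}
\begin{proof}
Let $[F,G]$ have rank $2$ and atoms $A_j$. The vectors $v_F,v_G,v_{A_j}$ lie in one chamber or in the chambers at one wall. Hence $g(v_G)-g(v_F)=\sum_j(g(v_{A_j})-g(v_F))$. By induction on the rank, $g(v_G)=\sum_{i\in G}g(v_i)$ for all flats $G$, including $G=E$.
\end{proof}

\begin{prop}\label{product}
For every covering $\phi$ there is a bijection between the pieces of $M$ and $M'$ such that $\phi$ is the product of coverings between corresponding pieces.
\end{prop}
\begin{proof}
For a prime matroid, a linear map having all ray generators as eigenvectors is scalar, since $\sum v_i=0$ is the only relation among the $v_i$.

Let $P'$ be the projection onto the factor of one piece of $M'$. Define $g$ on each cone $\sigma$ as $(\phi|_\sigma)^{-1}P'\phi$. For every wall $\tau$, either $P'$ or $1-P'$ maps all chambers at $\phi(\tau)$ into $\phi(\tau)$. So $g$ is linear around $\tau$, and hence linear by Lemma \ref{linear}. On each prime factor of $B_c(M)$ it is therefore $0$ or $1$. Thus each such factor is mapped into a single factor of $B_c(M')$, and we may assume that $M'$ is prime.

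Suppose that $B_c(M)=\Sigma_1\times\Sigma_2$ non-trivially. A ray of $\Sigma_1$ and a ray of $\Sigma_2$ span a cone, so their images differ. Hence the projection to $\Sigma_1$ descends to a map $g'$ on $B(M')$, linear on cones, which fixes the images of the rays of $\Sigma_1$ and kills all other rays. Consider a wall, say $\tau=\sigma_1\times\tau_2$, and put $k=\val(\phi(\tau))$. The chambers at $\phi(\tau)$ span a space of dimension $\dim\tau+k-1$. This space is the sum of $\phi\langle\sigma_1\rangle$ and the span $V$ of the images of the chambers of $\Sigma_2$ at $\tau_2$. By the relation $\sum u_j=0$ at $\tau_2$ we have $\dim V\leq\dim\tau_2+k-1$. So the sum is direct, and $g'$ is linear around $\phi(\tau)$. By Lemma \ref{linear} it is linear and hence scalar, a contradiction.
\end{proof}

Applying this to the quotient fan at $v_F+v_G$, we obtain an \emph{induced covering} on every piece of every interval $[F,G]$, and hence on every connected interval. It maps the vector of an atom $A$ to the class of $\phi(v_A)$. Passing to quotient fans is transitive, and it does not change those factors in which the chosen point has component zero. Hence the covering on a prime interval may be computed in any larger interval. We call a connected interval of rank $2$ trivial or cyclic if its covering is.

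\begin{lemma}\label{local}
Let $\phi$ be a covering.
\begin{enumerate}
\item Let $F$ be an atom of $[F_0,G]$. Assume that $[F,G]$ is prime and $[F_0,G]$ is not. Then $[F_0,G]$ is the union of a piece $[F_0,G_0]$ not containing $F$, and of either the coloop $F$ or a long line through $F$. The map $A\mapsto A\vee F$ identifies the coverings on $[F_0,G_0]$ and $[F,G]$.
\item If an interval is the parallel connection of two long lines at the atom $A$, then $\phi(v_A)\neq\phi(v_{\tilde A})$ for every other atom $\tilde A$.
\item Let $M$ be prime and $\ell$ a long line. An element of $\ell$ has the same index for $\phi$ as for the covering on $\ell$. Two elements of $\ell$ lie over the same ray for one of these maps if and only if they do for the other.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first claim follows from the decomposition into pieces, since only one piece remains after contracting $F$. The second holds because $v_F$ has component zero in the factor of $[F_0,G_0]$.

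(2) In the fan of the interval, $v_A$ is interior to a chamber, whereas $v_{\tilde A}$ lies on a ray.

(3) Let $\tau$ and $\sigma_i$ be the cones containing $v_\ell$ and $v_\ell+v_i$ in their relative interiors, for $i\in\ell$. By Lemma \ref{basic} it suffices to show that $v_i$ generates the only ray of $\sigma_i$ outside $\tau$. Such a ray belongs to a flat $\{i\}\cup K$, where $K$ is a union of components of $M/\ell$ and $\rk(\{i\}\cup K)=1+\rk_{M/\ell}(K)$. Then $K$ is a separator of $M/i$, so $K=\emptyset$.
\end{proof}

\section{Kummer coverings and two plane maps}\label{sec:ex}

Let $b=\{b_0,\dots,b_n\}$ be a Cremona basis of $M$, so that the sets $F_{ij}=\cl\{b_i,b_j\}\setminus\{b_i,b_j\}$ partition $E\setminus b$. Following \cite{rw}, we view the elements of $F_{ij}$ as edges between the vertices $b_i$ and $b_j$. We call a flat \emph{balanced} if it is disjoint from $b$. By \cite[Lemmas 5.3 and 5.4]{rw}, the flats of $M$ are the disjoint unions $\cl(U)\sqcup Z$, where $U\subseteq b$ and $Z$ is a balanced flat with no edge incident to $U$. A balanced flat $Z$ has no parallel edges, and its corank is the number of components of the graph $(b,Z)$.

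\begin{defi}\label{def:kummer}
Let $M$ and $M'$ have Cremona bases $b$ and $b'$, and let $r\geq1$. Let $\pi\colon E\to E'$ map $b_i$ to $b_i'$, map $F_{ij}$ onto $F_{ij}'$ with fibers of size $r$, and map every flat onto a flat of the same rank. The Kummer covering of exponent $r$ given by $\pi$ is the linear map $\psi$ with
\[\psi(v_{b_i})=rv_{b_i'}\quad\mbox{and}\quad\psi(v_y)=v_{\pi(y)}\mbox{ for }y\notin b.\]
\end{defi}

For example, a surjection of finite groups with kernel of order $r$ gives such a map between Dowling matroids. If all hyperplanes of an arrangement have the form $x_i=0$ or $x_i=cx_j$, and all coordinate hyperplanes occur, then its preimage under $[x_0^r:\dots:x_n^r]$ gives another example.

\begin{prop}\label{kummer}
The map $\psi$ is a covering, and each of its walls is trivial or cyclic of degree $r$.
\end{prop}
\begin{proof}
For $w\in\R^E$ put $x_i=w_{b_i}$, and $u_y=w_y-\min(x_i,x_j)$ for $y\in F_{ij}$. By the description of the flats, $w$ lies in the Bergman fan if and only if $u\geq0$, the level sets $\{u\geq t\}$ for $t>0$ are balanced flats, and $x$ is constant on their components. So we obtain a unimodular fan structure with cones generated by
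\[v_{\cl(U_1)},\dots,v_{\cl(U_k)},v_{Z_1},\dots,v_{Z_l}.\]
Here $\emptyset=Z_0\subsetneq\dots\subsetneq Z_l$ are balanced flats, and $\emptyset\neq U_1\subsetneq\dots\subsetneq U_k\neq b$ are unions of components of $(b,Z_l)$. We have $\psi(v_{\cl(U)})=rv_{\cl(\pi(U))}$ and $\psi(v_Z)=v_{\pi(Z)}$, so cones are mapped bijectively onto cones.

There are two kinds of walls. In the first, one step below $Z_l$ is missing. Then the degree is one, since $\pi$ restricts to a matroid isomorphism on $Z_l$. In the second, exactly one pair of components $V_1,V_2$ of $(b,Z_l)$ is not separated by the $U_i$. Two adjacent chambers separate them, and both have index $r$. The others correspond to the balanced flats $Z_l\vee y$ with $y$ an edge between $V_1$ and $V_2$. They have index one and are mapped $r$-to-one.
\end{proof}

\begin{prop}\label{etale}
Let $\A$ and $\A'$ be essential complex arrangements with connected matroids $M$ and $M'$. Every finite \'etale map $f\colon\Omega_\A\to\Omega_{\A'}$ tropicalizes to a covering $B_c(M)\to B_c(M')$.
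\end{prop}
\begin{proof}
As in \cite{kuwe}, $f$ extends to a translate of a homomorphism of the intrinsic tori. Let $\phi\colon N_M\to N_{M'}$ be the map on cocharacters. Choose fan structures such that $\phi$ maps cones onto cones, and let $X\to X'$ be the map between the closures in the associated toric varieties. Arrangement complements are sch\"on, so for any fan structure the closure is proper and its multiplication map to the toric variety is smooth (\cite{te}, \cite[Theorem 1.5]{lq}). Hence $X$ and $X'$ are toroidal, and their logarithmic cotangent sheaves are generated by the forms $d\log\chi$ for characters $\chi$.

By Abhyankar's lemma, the normalization $\tilde X$ of $X'$ in $\Omega_\A$ is toroidal and log \'etale over $X'$. Let $\omega'$ locally generate the logarithmic $n$-forms on $X'$. Every form $d\log\chi_1\wedge\dots\wedge d\log\chi_n$ on $\Omega_\A$ is logarithmic on $\tilde X$, and hence a regular multiple of $f^*\omega'$. Since $X\to X'$ factors through $\tilde X$, the form $f^*\omega'$ is a local generator on $X$ as well. So $X\to X'$ induces isomorphisms of logarithmic tangent spaces.

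At the stratum of a chamber $\sigma$ this tangent space is $\langle\sigma\rangle\otimes\C$. Hence $\phi$ is injective on $\sigma$. The stratum of a wall $\tau$ is a projective line with $\val(\tau)$ punctures. Its map to the stratum of $\phi(\tau)$ is finite \'etale, with ramification indices $e_j$ at the punctures. The Riemann--Hurwitz formula gives the claim.
\end{proof}

\begin{example}\label{ex:plane}
For $k=2,3$ consider the rational map
\[f_k=[X:Y:Z]=[x(y^k-z^k):y(z^k-x^k):z(x^k-y^k)].\]
Let $\A_k'$ consist of the three coordinate lines and the lines $X+\zeta Y+\zeta'Z=0$ with $\zeta^k=\zeta'^k=1$. This is the non-Fano arrangement for $k=2$ and the Hesse arrangement for $k=3$. We have
\[X+Y+Z=(x-y)(y-z)(z-x)(x+y+z)^{k-2},\]
and $f_k$ commutes with scaling the coordinates by $k$-th roots of unity. Hence $\A_k'$ pulls back to a line arrangement $\A_k$. For $k=2$ it is the $B_3$ arrangement. For $k=3$ it is the extended Hesse arrangement, which consists of $\A_3'$ and the nine lines $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$. The arrangements $\A_3$ and $\A_3'$ belong to the reflection groups $G_{26}$ and $G_{25}$.

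The base scheme of $f_k$ consists of $k^2+3$ reduced points, namely the coordinate points and the points $[1:\zeta:\zeta']$. So $f_k$ has degree $(k+1)^2-k^2-3=2k-2$. The exceptional curves over these points are mapped into $\A_k'$, since $X$ is singular at $[1:0:0]$ and $X+Y+Z$ is singular at $[1:1:1]$. Hence $f_k\colon\Omega_{\A_k}\to\Omega_{\A_k'}$ is proper. The Jacobian has degree $3k$ and vanishes on the $3k$ contracted lines $(x^k-y^k)(y^k-z^k)(z^k-x^k)=0$, so it vanishes nowhere else. Therefore $f_k$ is finite \'etale. We denote its tropicalization by $\phi_k$.

The map $f_2$ is the quotient by the standard Cremona involution. The map $f_3$ is Desboves' classical formula for the tangent process on the cubics of the Hesse pencil; see \cite{ad} for this pencil. Neither $\phi_2$ nor $\phi_3$ becomes a Kummer covering after composition with an automorphism. Indeed, $|E|-3=r(|E'|-3)$ has no solution for $k=2$, and the Hesse matroid has no Cremona basis because its lines have at most four elements.
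\end{example}

\section{The rank 3 case}\label{sec:rank3}

In this section $M$ is prime of rank $3$, and hence so is $M'$.

\begin{thm}\label{rank3}
Let $\phi\colon B_c(M)\to B_c(M')$ be a covering which is not an isomorphism. Then, up to relabeling the elements, one of the following holds.
\begin{enumerate}
\item[(K)] $\phi$ or its composition with a Cremona map of $M'$ is a Kummer covering of exponent $r\geq2$.
\item[(F)] $\phi=\phi_2\circ\psi$ for a Kummer covering $\psi$ of exponent $\mu\geq1$.
\item[(H)] $\phi=\phi_3$.
\end{enumerate}
\end{thm}

The fan $B_c(M)$ is the cone over a graph $\Gamma$ whose vertices are the elements and the long lines. An element is adjacent to the long lines through it and to the elements with which it forms a two-element line. We write $u\sim w$ for adjacency. Let $t_i$ be the number of long lines through the element $i$. Put $s_i=t_i-1$, and put $s_\lambda=1$ for long lines $\lambda$. Then $\sum_{w\sim u}v_w=s_uv_u$ for every vertex $u$.

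The covering induces a map $u\mapsto u'$ from $\Gamma$ to $\Gamma'$ with $\phi(v_u)=e_uv_{u'}$. Each vertex $u$ is also a wall and has a degree $d_u$. For all $z\sim u'$ we have
\begin{equation}\label{eq:basic}
\sum_{w\sim u,\ w'=z}e_w=d_u,\qquad\sum_{w\sim u}(e_w-1)=2d_u-2,\qquad e_us_u=d_us_{u'}.
\end{equation}
We write $i,j$ for elements and $\lambda$ for long lines of $M$, and $x,y$ for elements and $p,q$ for long lines of $M'$. For a vertex $z$ of $\Gamma'$ and an element $i$ we put
\begin{gather*}
\mu_z=\sum_{j'=z}e_j,\qquad a_z=\sum_{j'=z}(e_j-1),\qquad\kappa=3+\sum_za_z,\\
W_i=\sum_{j\sim i}(e_j-1),\qquad\eps_i=1-1/e_i.
\end{gather*}
The sums over $j$ run over elements only. Note that $\eps_i=0$ or $\eps_i\geq1/2$. Since $\sum_z\mu_zv_z=\phi(\mathbbm{1})=0$, the number
\[m=\mu_x+\sum_{p\ni x}\mu_p\]
does not depend on $x$.

\begin{lemma}
Let $i$ be an element over the vertex $z$. For $u\sim z$ let $c(u)$ be the sum of $d_\lambda$ over the long lines $\lambda\ni i$ lying over $u$. Then $c(u)=0$ if $s_u\leq0$, and
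\begin{align}
\mu_w&=\textstyle\sum_{u\sim z,\ u\sim w}c(u)&&\mbox{if }w\neq z\mbox{ and }w\not\sim z,\label{eq:far}\\
\mu_w&=d_i-s_wc(w)&&\mbox{if }w\sim z\mbox{ and $w$ or $z$ is a long line},\label{eq:near}\\
\mu_z&=\textstyle\sum_uc(u)-d_is_z,\label{eq:self}\\
W_i&=\kappa-1-2\mu_z-\eps_id_is_z,\label{eq:W}\\
\kappa&=\textstyle 2d_i+2\mu_z+d_is_z-\sum_us_uc(u).\label{eq:kappa}
\end{align}
\end{lemma}
\begin{proof}
The first claim follows from $e_\lambda=d_\lambda s_{\lambda'}$. Every element $j\neq i$ is either adjacent to $i$ or lies on exactly one long line $\lambda\ni i$. Summing $e_j$ over a fiber by means of \eqref{eq:basic} gives the first three formulas. In \eqref{eq:near} we use that $w$ and $z$ have no common neighbor, so that all elements over $w$ are adjacent to $i$. Summing $e_j-1$ over all elements gives
\[\kappa-3=W_i+(e_i-1)+\sum_{\lambda\ni i}(2d_\lambda-1-e_i).\]
There are $s_i+1$ lines $\lambda$, and $\sum d_\lambda=\mu_z+e_is_i$ by \eqref{eq:self}. This gives \eqref{eq:W}. Finally \eqref{eq:basic} at $i$ reads $2d_i-2=W_i+\sum_us_uc(u)-s_i-1$. Eliminating $W_i$ yields \eqref{eq:kappa}.
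\end{proof}

Let $P$ be the set of long lines $p$ of $M'$ with $\mu_p>0$.

\begin{prop}\label{Pempty}
If $P=\emptyset$, then $\phi$ is an isomorphism or a Kummer covering of exponent $m$.
\end{prop}
\begin{proof}
Elements are mapped to elements. If a long line $\lambda$ were mapped to an element $x$, then $s_x\geq1$, and some element of $\lambda$ would lie over a long line through $x$. So long lines are mapped to long lines. For $i$ over $x$, formulas \eqref{eq:near}, \eqref{eq:self} and \eqref{eq:kappa} give $d_i=\mu_x=m$ and $\kappa=3m$. If $m=1$, then $\phi$ is induced by a bijection $E\to E'$ and is an isomorphism. Let $m\geq2$.

If $y\sim x$, then all elements over $y$ are adjacent to $i$. Hence
\[W_x:=\sum_{y\sim x}a_y=m-1-\eps_ims_x.\]
We call $a_x$ the weight of $x$. It is at most $m-1$, and the total weight is $3(m-1)$. We call $x$ branched if $a_x>0$. If $x$ is not branched or $s_x=0$, then $W_x=m-1$. A branched element has $s_x\leq1$. If $s_x=-1$, then $e_i=m$ by \eqref{eq:basic}, so $a_x=m-1$. If $x$ is branched and $s_x=1$, then $\eps_i$ is constant over $x$, so $a_x\geq m/2$ and $W_x=m-1-a_x$.

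Suppose that $x$ is branched with $s_x=0$, and let $p$ be its long line. The elements outside $p$ are adjacent to $x$, so they have total weight $m-1$, and $p$ has weight $2m-2$. First assume that some $y\notin p$ is branched with $s_y=0$. Its long line $q$ also has weight $2m-2$. Hence $p$ and $q$ meet in an element $z$ of weight $m-1$ and carry all the weight. Being branched, $z$ lies on no third long line. As $M'$ is prime, there is an element $u\notin p\cup q$. It is not branched and is adjacent to $x$ and $z$, so $W_u>m-1$, which is impossible. Hence all branched elements outside $p$ have weight at least $m/2$. So there is just one, say $y$, and $a_y=m-1$. Since $W_y\geq a_x>0$, we have $s_y=-1$. As $M'$ is connected, there is a second element $u\notin p$. It is adjacent to $x$ and $y$, which gives the same contradiction.

So all branched elements have weight at least $m/2$. Those with $s_x=1$ have $W_x<m/2$, hence $W_x=0$ and $a_x=m-1$. Thus there are exactly three branched elements $b_k'$, and over each lies a single element $b_k$, of index $m$. Every other element of $M'$ is adjacent to exactly one $b_k'$. If one $b_k'$ had $s=-1$, the other two would have $W>0$ and hence $s=-1$, and a fourth element would be adjacent to all three. So each $b_k'$ lies on two long lines, and no two of them are adjacent.

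A long line over $\cl\{b_k',b_l'\}$ contains $b_k$ and so has degree $m$. It therefore contains all elements lying over elements of that line. By \eqref{eq:basic} it cannot contain all three $b_k$. Hence the $b_k'$ form a triangle, whose sides are the only long lines through them. An element off the sides would be adjacent to all three. So $b'$ and $b$ are Cremona bases, and $i\mapsto i'$ satisfies Definition \ref{def:kummer}.
\end{proof}

Now let $P\neq\emptyset$. Let $P_x$ be the set of members of $P$ through $x$, and put $h_x=|P_x|$.

\begin{prop}\label{Pnonempty}
The number $\mu_p=\mu$ does not depend on $p\in P$. We have $m=\nu\mu$ with $\nu\in\{2,3,4\}$, as well as $\kappa=3\mu$ and $|P|=3\nu-3$. Any two members of $P$ meet, each contains exactly $\nu$ elements with $h_x\geq2$, and $h_x\in\{\nu-1,\nu\}$ for all $x\in E'$.
\end{prop}
\begin{proof}
(1) Let $i$ lie over $p\in P$. By \eqref{eq:far}, any other long line $q$ has $\mu_q=c(x)$ if $p\cap q=\{x\}$, and $\mu_q=0$ if $p\cap q=\emptyset$. So any two members of $P$ meet. If $h_x\geq2$, then all long lines through $x$ lie in $P$. If $h_x\geq3$, then they all have the same $\mu_q$. Formulas \eqref{eq:near}, \eqref{eq:self} and \eqref{eq:kappa} give
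\[d_i=m-\mu_p,\qquad\sum_{x\in p}c(x)=m,\qquad\kappa=2m-\Delta,\quad\mbox{where }\Delta=\sum_{q\in P}\mu_q-m.\]
Since $m>\mu_q$ for all $q\in P$, at least two $c(x)$ are non-zero. So no element lies on all members of $P$. Moreover,
\[\Delta=k_p\mu_p\quad\mbox{with}\quad k_p=1+\sum_{x\in p,\ h_x\geq2}(h_x-2).\]
As $\sum_{x\in p}(h_x-1)=|P|-1$, the line $p$ has exactly $|P|-k_p$ elements with $h_x\geq2$. Finally \eqref{eq:W} becomes
\begin{equation}\label{eq:Wp}
W_p:=\sum_{x\in p}a_x=\kappa-1-2\mu_p-\eps_i(m-\mu_p).
\end{equation}
Hence $\eps_i=\eps_p$ is constant over $p$, and $a_p=\eps_p\mu_p$.

(2) Let $i$ lie over an element $x$. By \eqref{eq:far}, \eqref{eq:near} and \eqref{eq:self}, summing over the elements $y\sim x$,
\begin{equation}\label{eq:dx}
d_i=m-\sum_yc(y),\qquad\sum_yt_yc(y)=\sum_{q\not\ni x}\mu_q.
\end{equation}
Only elements with $t_y\geq2$ contribute. The last sum is positive, so $i$ lies on a long line, and $s_x\geq0$. Thus \eqref{eq:W} gives $2\mu_x<\kappa$. This also holds if $\mu_x=0$. Equivalently,
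\begin{equation}\label{eq:big}
\Delta<2\sum_{p\in P_x}\mu_p\quad\mbox{for all }x\in E'.
\end{equation}

(3) We have $\sum_p\mu_pW_p=\sum_xa_x(m-\mu_x)$. Inserting \eqref{eq:Wp} gives
\[2\sum_{p\in P}\mu_p^2=\kappa(\Delta+1)+\sum_za_z\mu_z.\]
Let $\mu$ be the minimum of the $\mu_p$ for $p\in P$. Given $x$, choose $p\in P$ not containing it. The members of $P_x$ meet $p$ in distinct elements. So $\mu_x$ arises from the sum $m=\sum_{y\in p}c(y)$ in (1) by deleting terms, and it is zero or at least $\mu$. We obtain
\begin{equation}\label{eq:quad}
2\sum_{p\in P}\mu_p^2\geq\kappa(\Delta+1)+\mu(\kappa-3).
\end{equation}

(4) Suppose that $\mu_p$ is not constant. Since $\kappa=2\sum\mu_p-3\Delta$, inequality \eqref{eq:quad} implies $\sum_pk_p^{-1}(1-k_p^{-1})<3/2$. By (1), a value $k\geq2$ of $k_p$ which occurs at all occurs at least $k+1$ times, and so contributes at least $3/4$. Hence $P$ consists of a set $R$ of lines with $k_p=k\geq2$ and $\mu_p=\mu$, and of $l\geq1$ lines with $\mu_p=\Delta=k\mu$. Then $\alpha=\kappa/\mu=2|R|+(2l-3)k$ is at least $4$, and \eqref{eq:quad} gives $2(|R|+lk^2)>\alpha(k+1)$. This simplifies to
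\[2|P|\leq3k+2.\]

Choose $x$ with $h_x\geq3$, so that $P_x\subseteq R$. By \eqref{eq:big} we have $k<2h_x$, hence $|P|-k\leq h_x$. A line in $R\setminus P_x$ would have more than $h_x$ elements lying on other members of $P$, namely its intersections with the members of $P_x$ and of $P\setminus R$. So $R=P_x$ and $|R|=k+1$. By \eqref{eq:big}, a line in $R$ has no element with $h_y=1$, so it has exactly $l+1$ elements. Thus $l\geq2$ and $k\geq2l\geq4$. We find
\[m=(lk+1)\mu,\qquad\kappa=((2l-1)k+2)\mu,\qquad\mu_x=(l-1)k\mu.\]
For $i$ over $x$, formula \eqref{eq:dx} gives $d_i\geq m-lk\mu/2\geq5\mu$, and \eqref{eq:W} gives $\eps_id_ik<(k+2)\mu$. So $\eps_i<1/2$, which means $a_x=0$. Therefore $\sum_{p\in R}W_p<\kappa$. On the other hand, $\eps_p(m-\mu_p)$ is an integer smaller than $m-\mu_p$. So \eqref{eq:Wp} gives $W_p\geq(l-1)k\mu$ for each of the at least five lines $p\in R$. This is a contradiction.

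(5) So $\mu_p=\mu$ is constant. Then $m=\nu\mu$, where $\nu\geq2$ is the number of $x\in p$ with $h_x\geq2$. We have $\Delta=k\mu$ and $\kappa=\alpha\mu$ with $\alpha=3\nu-|P|=2|P|-3k$. Now \eqref{eq:quad} reads $(\alpha-3)(k\mu+1)\leq0$, while \eqref{eq:Wp} gives $\alpha\geq3$. Hence $\alpha=3$. As $\mu_x=(\nu-h_x)\mu$ and $2\mu_x<3\mu$, we get $h_x\in\{\nu-1,\nu\}$. Finally $3\nu-4=|P|-1\geq\nu(\nu-2)$, so $\nu\leq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank3}]
By Proposition \ref{Pempty} we may assume $P\neq\emptyset$.

If $\nu=2$, then $P$ is a triangle whose sides contain all elements. Its vertices form a Cremona basis $b'$ and have $\mu_x=0$. The automorphism $\crem_{b'}$ exchanges each vertex with the opposite side and fixes all other elements \cite[Theorem 8.3 and Lemma 8.4]{sw}. So Proposition \ref{Pempty} applies to $\crem_{b'}\circ\phi$.

If $\nu\geq3$, then all long lines of $M'$ lie in $P$ and have $\nu$ elements. We call $x$ \emph{heavy} if $h_x=3$ and \emph{light} if $h_x=2$. Formula \eqref{eq:Wp} reads $W_p=\mu-1-\eps_p(\nu-1)\mu$. Hence $\eps_p=0$ and $W_p=\mu-1$. Let $N(z)$ be the set of neighbors of $z$ in $\Gamma'$.

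Let $\nu=4$. Then $|P|=9$ and all elements are heavy. So the sets $P_x$ are the twelve lines of the affine plane of order $3$, which determines $M'$. For $i$ over $x$ we get $d_i=2\mu$ from \eqref{eq:dx}, and $W_i=\mu-1-4\eps_i\mu$. So no element is ramified. It follows that $\kappa=3$ and $\mu=1$, and all $d_\lambda$ equal one. Thus $E$ is identified with the vertex set of $\Gamma'$, and a long line over $z$ equals $N(z)$. Every $z$ occurs, since $c(p)=1$ for an element over $x\in p$, and $c(x)=1$ for an element over $p\ni x$. This determines $M$ and $\phi$.

Let $\nu=3$. Each of the six long lines has two heavy elements and one light element, so $M'$ is the non-Fano matroid. Heavy elements have $\mu_x=0$. Hence each light $x$ has $a_x=\mu-1$, and over it lies a single element $b_x$, of index $\mu$. For $b_x$, formulas \eqref{eq:dx}, \eqref{eq:near} and \eqref{eq:far} give $d=\mu$, $c(p)=0$ for $p\ni x$, and $c(y)=\mu$ for the other light elements $y$. So $b_x$ lies on just one long line $\lambda_y$ over $y$, of degree $\mu$, and $\lambda_y$ consists of all elements over $N(y)$. Thus the three $b_x$ form a Cremona basis with sides $\lambda_x$. Every other long line avoids this basis, so it has degree one and lies over a heavy element. The two-element lines are the pairs $\{b_x,j\}$ with $j$ over a long line through $x$.

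For $\mu=1$ this determines the covering. Its source $M_1$ consists of the light elements and long lines of $M'$, with long lines $N(x)$ for $x\in E'$. For general $\mu$, the map $i\mapsto i'$ from $M$ to $M_1$ satisfies Definition \ref{def:kummer}, and $\phi$ factors accordingly.

The coverings $\phi_2$ and $\phi_3$ are not of type (K). Counting elements, we see that they are the unique coverings with $(\nu,\mu)=(3,1)$ and with $\nu=4$, respectively.
\end{proof}

\begin{remark}\label{table}
We record the data needed later.

In type (K), the ramified vertices are the three basis elements and the three sides. They have $e=d=r$. The sides are the only long lines with $d>1$. Two distinct vertices with the same image are either two non-basis elements of a side, or two three-element lines whose elements have the same images in pairs.

Types (F) and (H) are called \emph{exceptional}. Their fibers are as follows.
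\begin{center}\small
\begin{tabular}{cccl}
type & vertex of $\Gamma'$ & valence & vertices above it, with $(e,d)$\\ \hline
(F) & heavy $x$ & 3 & long lines $(2,1)$\\
(F) & light $x$ & 4 & $b_x$ and $\lambda_x$, both $(\mu,\mu)$, trivial or cyclic\\
(F) & $p$ & 3 & elements $(1,2\mu)$, cyclic only if $\mu=1$\\
(H) & heavy $x$ & 5 & an element $(1,2)$, a long line $(2,1)$\\
(H) & $p$ & 4 & a non-cyclic element $(1,3)$, a long line $(1,1)$
\end{tabular}
\end{center}
A long line over a heavy element is called a \emph{heavy line}. An element over $p$ lies on a heavy line over each heavy $x\in p$. Among all coverings of prime matroids of rank $3$, heavy lines are the only vertices with $e>d$. They have three or five elements. In particular, being exceptional is invariant under isomorphisms of fans.
\end{remark}

\section{The rank 4 case}\label{sec:rank4}

\begin{prop}\label{rank4}
Let $M$ be prime of rank $4$, let $\phi\colon B_c(M)\to B_c(M')$ be a covering, and let $\rho$ be a ray. Then the covering induced on $B_c(M)/\rho$ is not exceptional.
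\end{prop}

We first describe the neighborhood of a ray. The rays of $B_c(M)$ are the elements, the long lines lying in at least three planes, and the connected planes. We call a ray \emph{prime} if its quotient fan belongs to a prime matroid. By Proposition \ref{product}, a ray is prime if and only if its image is. Long lines are never prime rays. So a prime ray $\rho$ is a prime plane or an element $i$ with $[i,E]$ prime. We denote this matroid of rank $3$ by $M_\rho$. A vertex of its graph is a wall through $\rho$. We identify it with the other ray of that wall, so that it makes sense to speak of prime vertices.

\emph{Type I: $\rho$ is a plane.} We call a line of $\rho$ \emph{special} if it lies in only one further plane $\Pi$. Special lines are disjoint. Indeed, if two of them met in $j$, then $E\setminus\rho$ would lie on a line through $j$, and $M/j$ would be disconnected. The ray of an element $j\in\rho$ is $j$, and it is prime if and only if $j$ lies on no special line. The ray of a non-special long line is this line itself. The ray of a special long line is $\Pi$, which is prime because $M$ is. So a long line of $\rho$ is a prime vertex if and only if it is special.

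\emph{Type II: $\rho$ is an element $i$.} Let $\Lambda$ be the set of elements of $M_\rho$ which are long lines of $M$. They are not prime. Any other element $\{i,j\}$ has the ray $j$. A long line of $M_\rho$ is a plane $\Pi$ of $M$. We call it connected if $\Pi$ is, and then its ray is $\Pi$. Otherwise its ray is the line $\Pi\setminus\{i\}$. For $j\notin\Lambda$, we call a line of $M_\rho$ through $j$ \emph{active} if the corresponding plane of $M$ has at least three lines through $j$. A long line is active if and only if it is connected. A two-element line is active if and only if it meets $\Lambda$.

A simple matroid of rank $3$ is prime as soon as some element lies on at least three lines, two of which are long. This gives:
\begin{enumerate}
\item[(a)] A long line of $M_\rho$ is connected if it meets $\Lambda$, and prime if it contains two members of $\Lambda$.
\item[(b)] An element $j\notin\Lambda$ which lies on two active lines is prime.
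\end{enumerate}

In both types, an edge joining an element and a long line of $M_\rho$ gives a simplicial chamber. Indeed, its two rays are flats $F\subset G$ with $[F,G]$ connected, so they span a face. On the other hand, a special two-element line in type I, or a pair of adjacent members of $\Lambda$ in type II, gives a non-simplicial chamber, because the sum of the two ray generators is interior to it.

\begin{proof}[Proof of Proposition \ref{rank4}]
Suppose that the covering at $\rho$ is exceptional, and put $\rho'=\phi(\rho)$. Every edge of $\Gamma'$ is the image of an edge joining an element and a long line. Hence all chambers at $\rho'$ are simplicial, and so are all chambers at $\rho$. Thus on both sides special lines are long, and no two members of $\Lambda$, or of its counterpart $\Lambda'$, are adjacent.

(1) \emph{Suppose that $\rho$ has type I.} If an element and a long line of $M_\rho$ have the same image, then either the line is special or the element lies on a special line, but not both.

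In case (H) this says that the sets $\{z\}\cup N(z)$ with $N(z)$ special partition the $21$ elements. They have size $5$ or $6$. At most one has size $5$, since any two long lines of $M'_{\rho'}$ meet. But neither $21$ nor $16$ is divisible by $6$.

In case (F) we apply it to $b_x$ and $\lambda_x$ and find a special side $\lambda$, with ray $\Pi$. Every long line meets $\lambda$, so no other line is special. Hence a non-basis element $j\notin\lambda$ is prime. In $M_j$ the vertex $\rho$ is a long line of degree $2\mu$, so $e_\rho\geq2\mu$ by \eqref{eq:basic}. In the prime plane $\Pi$ the vertex $\rho$ is the long line $\lambda$, of degree $\mu<e_\rho$. As $\lambda$ has $2\mu+2$ elements, this contradicts Remark \ref{table}. So $\rho$ is an element $i$.

(2) \emph{Suppose that $\rho'$ has type I.} There is at most one special line $p_0$. Let $x$ be a heavy element on no special line, and let $u$ be a heavy line over it. Then $x$ is prime, so $u$ is a prime plane. In $M'_x$ the vertex $\rho'$ is a long line. So \eqref{eq:basic} gives $e_\rho s_i=1$ in the plane $u$, which means that $u$ contains exactly two members of $\Lambda$.

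An element $j$ over a non-special line $p$ is not prime. By (b), it belongs to $\Lambda$ whenever it lies on two connected long lines. If there is no special line, or in case (H), every non-special $p$ has two prime heavy elements. Then all such $j$ lie in $\Lambda$, and $u$ contains three members of $\Lambda$, a contradiction.

There remains case (F) with heavy elements $x_1,\dots,x_4$ and $p_0=x_1\vee x_2$. A heavy line over $x_3$ contains a member of $\Lambda$ over $x_1\vee x_3$ or $x_2\vee x_3$, say the former. This member lies on a heavy line $u_1$ over $x_1$, which is connected by (a). The element of $u_1$ over $x_1\vee x_4$ also lies on a heavy line over $x_4$, so it belongs to $\Lambda$. By (a), $u_1$ is prime. But $x_1\in p_0$ is not. So $\rho'$ is an element $i'$.

(3) \emph{Some long line $p$ of $M'_{\rho'}$ is prime.} Otherwise $|\Lambda'|\leq1$ by (a). For every $p$ disjoint from $\Lambda'$, the set $p\setminus\{i'\}$ is then a line of $M'$. These lines meet pairwise and are not concurrent, so they lie in a plane $\Pi'$. If $\Lambda'=\emptyset$, then $E'=\Pi'\cup\{i'\}$, and $M'$ is disconnected. If $\Lambda'=\{x\}$, then $E'$ is the union of $\Pi'$ and the line $x$. A plane $p\supset x$ is the parallel connection of $x$ and a line in $\Pi'$. So $x$ meets $\Pi'$, and $M'$ is a parallel connection. Both are impossible.

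(4) Let $p$ be prime and let $j$ be an element over $p$. Consider the covering from $M_j$ to the plane $p$. It maps the element $i$ to the element $i'$, and the corresponding wall is the one between $\rho$ and $j$. By the table in Remark \ref{table}, such a wall never lies over an element in an exceptional covering. So the covering of $M_j$ has type (K), and the wall is cyclic. Hence at $\rho$ we are in case (F) with $\mu=1$, the exponent in $M_j$ is $2$, and $e_\rho\in\{1,2\}$. Let $x$ be the light element of $p$.

Suppose that $e_\rho=2$. Then $i$ is a basis element of $M_j$, and $s_{i'}=1$ in the plane $p$. So $p$ contains two members of $\Lambda'$. The two light elements outside $p$ are adjacent, so one of them, say $y$, is not in $\Lambda'$. It is prime by (b). Then $\lambda_y$ is a prime plane in which the element $i$ has $e=2$ and $d=1$. This contradicts Remark \ref{table}.

Suppose that $e_\rho=1$. Then $i$ is a non-basis element of $M_j$ lying on four lines. Two of them are its side and the line to the opposite basis element. Each of the other two sides has at least two non-basis elements, so the remaining two lines through $i$ are long. These correspond to the two unramified neighbors of $j$ in $M_\rho$. Thus $\lambda_x$ and $\{j,b_x\}$ are active. In particular $b_x\in\Lambda$, so $x$ and $\lambda_x$ are not prime. The connected plane $\lambda_x$ is therefore a parallel connection, and it contains a member of $\Lambda$. This member is not adjacent to $b_x$, so it equals $b_y$ for a light $y\neq x$. Hence $y$ is not prime either. By (b), all elements over the long lines through $x$ or $y$ are prime. So these four long lines are prime, and (b) forces $x,y\in\Lambda'$. Since $x$ and $y$ are adjacent, this is a contradiction.
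\end{proof}

\section{Matroids admitting a covering}\label{sec:high}

The first lemma allows us to carry Proposition \ref{rank4} to all ranks.

\begin{lemma}\label{absorb}
Let $M$ be prime and let $Q$ be a prime flat of corank $c\geq2$. Then $Q$ is properly contained in a prime flat different from $E$, or there is an element $x\notin Q$ such that $[x,Q\vee x]$ is not a piece of $[x,E]$.
\end{lemma}
\begin{proof}
Say that a component $K$ of $M/Q$ is attached at $h\in Q$ if $\rk(K\cup\{h\})=\rk_{M/Q}(K)+1$. For a piece of a simple matroid, every component of its contraction is attached at some element. In our prime matroid no component is attached, since it would be a separator of $M/h$.

Suppose that the lemma fails. Then $Q$ is a piece of every proper flat containing it, so $M/Q$ is connected. Let $x\notin Q$ be such that $M/(Q\vee x)$ is connected. At least two atoms $Q\vee x$ of $[Q,E]$ have this property, as one sees in a terminal piece of $[Q,E]$. Put $K_x=E\setminus(Q\vee x)$. By assumption $K_x$ is attached in $M/x$. So there is $h\in Q$ such that $H_x=\cl(K_x\cup\{x,h\})$ has rank $c+1$. As $E\setminus Q$ is not attached in $M$, some $\tilde x\in(Q\vee x)\setminus Q$ lies outside $H_x$. Then $K_x\subseteq H_x\cap H_{\tilde x}$ has rank at most $c$. Since $K_x$ spans the connected matroid $M/Q$, it follows that $(M/Q)|K_x=M|K_x$ is simple. But the same argument for the second atom produces distinct elements $y,\tilde y\in K_x$ which are parallel in $M/Q$.
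\end{proof}

\begin{corollary}\label{tame}
Let $M$ be prime of rank at least $4$ and let $\phi$ be a covering with source $B_c(M)$. The covering on a prime interval of rank $3$ is an isomorphism or of type (K). Every connected interval of rank $2$ is trivial or cyclic.
\end{corollary}
\begin{proof}
We claim that in any prime matroid, the covering on a proper prime interval of rank $k$ is isomorphic to the covering on a subinterval of a prime interval of rank $k+1$. By Lemma \ref{local} (1), we may lower the bottom of the interval until the claim holds or the interval is a flat $Q$. If $Q$ has corank one, we are done. Otherwise, by Lemma \ref{absorb}, a proper prime interval properly contains $Q$ or an interval $[x,Q\vee x]$ with the same covering. The claim follows by induction on the rank.

Now apply Proposition \ref{rank4} for $k=3$, and then Proposition \ref{kummer} for $k=2$.
\end{proof}

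\begin{lemma}\label{unram}
A covering all of whose walls have degree one is an isomorphism.
\end{lemma}
\begin{proof}
In rank at most $3$ this follows from Proposition \ref{product} and Theorem \ref{rank3}. In higher rank, $\phi$ induces isomorphisms on all proper quotient fans by induction. So it induces a local homeomorphism between the links of the origins. These links are order complexes of proper parts of geometric lattices \cite{ak}, and they are simply connected in rank at least $4$ \cite{bj}. Hence $\phi$ is bijective on $B(M)$. Its inverse is linear around each wall, and so it is linear by Lemma \ref{linear}. All rays have index one and both lattices are spanned by ray generators, so $\phi$ is a lattice isomorphism.
\end{proof}

For the rest of this section, $M$ is prime of rank at least $4$ and $\phi$ is a covering which is not an isomorphism. We call a cyclic long line of $M$ a \emph{side}. Sides exist. Indeed, by Lemma \ref{unram} there is a cyclic interval $[F,G]$. If $F$ covers $F_0$, then $[F_0,G]$ contains a cyclic interval $[F_0,G_0]$, either by Lemma \ref{local} (1) or because it has type (K). So we can descend to $F=\emptyset$.

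Two elements in the same fiber of a side are called \emph{twins}. By Lemma \ref{local} (3), twins $y,\tilde y$ satisfy $\phi(v_y)=\phi(v_{\tilde y})$. Let $L\subset\Z^E$ be the subgroup generated by these differences $v_y-v_{\tilde y}$.

\begin{lemma}\label{twins}
Let $[F,G]$ be a cyclic interval.
\begin{enumerate}
\item If the atoms $A$ and $\tilde A$ lie in the same fiber, then $v_A-v_{\tilde A}\in L$.
\item An atom which is not an end lies in no second cyclic interval $[F,\tilde G]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on $\rk(F)$, the case $F=\emptyset$ being the definition. Let $F$ cover $F_0$, and let $A\neq\tilde A$. If $[F_0,G]$ is not prime, then $A=A_0\vee F$ and $\tilde A=\tilde A_0\vee F$ for atoms $A_0,\tilde A_0$ in one fiber of the piece $[F_0,G_0]$ from Lemma \ref{local} (1). By induction $v_{A_0}-v_{\tilde A_0}\in L$. By Lemma \ref{local} (2), neither atom lies on a long line through $F$. So $v_A-v_{\tilde A}=v_{A_0}-v_{\tilde A_0}$. If $[F_0,G]$ is prime, it has type (K). By Remark \ref{table}, $v_A-v_{\tilde A}$ is then a sum of differences of atoms in common fibers of its sides, and induction applies again.

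(2) By (1) and Lemma \ref{local} (2), the interval $[F,G\vee\tilde G]$ would be prime, hence of type (K). There, two cyclic lines meet in a common end.
\end{proof}

\begin{prop}\label{cremona}
The ramified elements form a Cremona basis of $M$, and they all have the same index $r$. The long lines spanned by two of them are the sides.
\end{prop}
\begin{proof}
Regard each side as an edge between its ends. Let $S$ be the vertex set of one component of the resulting graph, and let $Q$ be the union of the sides in this component. By Lemma \ref{local} (3), all elements of $S$ have the same index $r\geq2$, and the elements of $Q\setminus S$ have index one. By Lemma \ref{twins} (2), $Q\setminus S$ is a disjoint union of classes of $r$ twins. We must show that $Q=E$ and that $S$ is independent. In this proof $\ell$ denotes a side in our component.

(1) Let $F$ be a maximal flat disjoint from $Q$ with the following properties, both of which hold for $F=\emptyset$:
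\begin{enumerate}
\item[(i)] For every $\ell$, the set $F\cup\ell$ is a flat of rank $\rk(F)+2$.
\item[(ii)] If $[F,G]$ is cyclic and $G$ meets $S$, then $G=F\cup\ell$ for some $\ell$.
\end{enumerate}
By (i), the sets $F\cup\{q\}$ for $q\in Q$ are atoms over $F$. For $q\in S$ such an atom is ramified in every prime interval $[F,G]$ containing it, since $r$ divides $\phi(v_q)$.

We claim that $E=F\cup Q$. Otherwise choose $x\notin F\cup Q$, put $F_1=F\vee x$, and consider the interval $[F,F_1\vee\ell]$ of rank $3$. If it is prime, it has type (K), and it is the union of three cyclic lines meeting $S$. This contradicts (ii). If it is a parallel connection, then its base point lies in $S$ by Lemma \ref{local} (2). So its second line is cyclic, which again contradicts (ii). Hence $F_1\vee\ell=F_1\cup\ell$, and $F_1$ is disjoint from $Q$ and satisfies (i).

Let $[F_1,G]$ be cyclic with $b\in G\cap S$. In $[F,G]$, the atoms $F_1$ and $F\cup\{b\}$ form a two-element line. Hence $b$ lies on a cyclic line $[F,G_0]$ of $[F,G]$ not containing $F_1$. This follows from Lemma \ref{local} (1) if $[F,G]$ is not prime, and from type (K) if it is. By (ii) we have $G_0=F\cup\ell$, so $G=F_1\cup\ell$. Thus $F_1$ satisfies (ii), contrary to the choice of $F$.

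(2) For $U\subseteq S$ let $F_U$ be the union of $F$, of $U$ and of all sides with both ends in $U$. We claim that $F_U$ is a flat. Otherwise choose a counterexample of minimal cardinality. By (i) it contains two elements $b_1,b_2$. Put $U_0=U\setminus\{b_1,b_2\}$. For $b\in S\setminus U_0$, the set $A_b=F_{U_0\cup\{b\}}$ is an atom over $F_{U_0}$. It arises by adding $b$ and full classes of twins, so its image vector is divisible by $r$. By Corollary \ref{tame}, no three of these atoms are collinear, and a long line through two of them is cyclic with these ends.

Let $z\in\cl(F_U)\setminus F_U$. As $\cl(F_U)=A_{b_1}\vee A_{b_2}$ meets $S$ only in $U$, the element $z$ lies in $Q\setminus S$, on a side with ends $b_3,b_4\notin U$. The atom $F_{U_0}\vee z$ then lies on the two cyclic lines $A_{b_1}\vee A_{b_2}$ and $A_{b_3}\vee A_{b_4}$ without being an end. This contradicts Lemma \ref{twins} (2).

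(3) By (2) we have $\rk(E)\geq\rk(F)+|S|\geq\rk(F)+\rk(Q)$. Since $M$ is connected, $F$ is empty and $S$ is a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By section \ref{sec:ex}, Proposition \ref{product} and Theorem \ref{rank3}, it remains to treat the situation of Proposition \ref{cremona}. Let $b$ be the Cremona basis found there, and let $\pi\colon E\to E''$ be the map identifying twins. We construct a matroid on $E''$.

Let $Z$ be a balanced flat and let $y$ be an edge joining two components $V_1,V_2$ of the graph $(b,Z)$. We claim that
\begin{equation}\label{eq:descent}
\pi(Z\vee y)=\pi(Z\vee\tilde y)\quad\mbox{for every twin $\tilde y$ of $y$}.
\end{equation}
The interval $[Z,Z\vee V_1\vee V_2]$ has rank $2$ and contains the distinct atoms $Z\vee V_1$, $Z\vee V_2$ and $Z\vee y$. The vector $v_{Z\vee V_k}$ differs from $v_{\cl(V_k)}$ by indicator vectors of components of $M|Z$, and $r$ divides $\phi(v_{\cl(V_k)})$. So the interval is cyclic of degree at least $r$, with ends $Z\vee V_k$. By Lemma \ref{twins} (1), all atoms in the fiber of $Z\vee y$ have the same image under $\pi$. There are at least $r$ of them, they meet pairwise in $Z$, and each contains one of the $r$ elements of the class of $y$. This proves \eqref{eq:descent}.

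Exchanging one edge at a time, we see that for a forest $T$ the set $\pi(\cl(T))$ depends only on $\pi(T)$. Call a cycle of the quotient graph balanced if it lies in the image of a balanced flat. If two cycles of a theta subgraph are balanced, lift a spanning tree containing their common path to a tree $T$. Then $\pi(\cl(T))$ contains the whole theta, so the third cycle is balanced. Hence we have a biased graph. Let $M''$ be its full frame matroid \cite{za1}. It is a simple connected matroid on $E''$ with Cremona basis $\pi(b)$, in which the closure of a forest is obtained by adding all edges which close a balanced cycle. So $\cl(\pi(T))=\pi(\cl(T))$, and $\pi$ maps flats onto flats of the same rank. Let $\psi\colon B_c(M)\to B_c(M'')$ be the resulting Kummer covering.

Since $\phi$ identifies twins and $r$ divides all $\phi(v_{b_i})$, we have $\phi=\theta\circ\psi$ for a homomorphism $\theta\colon N_{M''}\to N_{M'}$. As $\phi$ and $\psi$ are coverings, so is $\theta$. By Lemma \ref{twins} (1), two chambers at a wall of $B_c(M)$ with the same image under $\phi$ have the same image under $\psi$. So $\theta$ preserves the valence of every wall, and all its degrees are one. By Lemma \ref{unram} it is an isomorphism.
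\end{proof}

\section{Complex arrangements and Coxeter arrangements}\label{sec:arr}

\begin{proof}[Proof of Theorem \ref{geom}]
Let $\phi$ be the tropicalization of $f$, which is a covering by Proposition \ref{etale}. It is not an isomorphism, since $f$ would then be the restriction of an isomorphism of tori.

First let $\theta^{-1}\circ\phi\colon B_c(M)\to B_c(M'')$ be a Kummer covering, for an isomorphism $\theta$. Let $g$ be the isomorphism of tori given by $\theta^{-1}$. Then $g(\Omega_{\A'})$ has tropicalization $B(M'')$ with all multiplicities equal to one. Such a variety is the intersection of the torus with a linear space \cite[Proposition 4.2]{kp}, so it is an arrangement complement. The two Cremona bases provide homogeneous coordinates in which $g\circ f=[c_0x_0^r:\dots:c_nx_n^r]$. Rescaling removes the constants. Since this map is proper, $\Omega_\A$ is the full preimage of its image, so the covering is Galois with group $(\Z/r\Z)^n$.

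Now let $\phi$ be exceptional. Put $(r,k)=(\mu,2\mu)$ in case (F) and $(r,k)=(1,3)$ in case (H). Choose three pairwise adjacent elements of $M'$ as coordinates $X,Y,Z$. By the proof of Theorem \ref{rank3}, over each of them lies a single element, of index $r$. These three elements form a basis and provide coordinates $x,y,z$. The $k$ elements over the long lines through $X$ are collinear with $y$ and $z$, and similarly for $Y$ and $Z$. So, up to constants,
\[f=\Big[x^r\prod_{c\in C_1}(y-cz):y^r\prod_{c\in C_2}(z-cx):z^r\prod_{c\in C_3}(x-cy)\Big]\]
with subsets $C_1,C_2,C_3\subset\C^\times$ of size $k$. Any two linear factors from different products span a heavy line, which contains a factor of the third product. This says $cC_2=C_3^{-1}$ for all $c\in C_1$. Hence the three sets are cosets of the group of $k$-th roots of unity. After rescaling $x,y,z$ they all equal this group, and $f$ has the required form.
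\end{proof}

\begin{corollary}
Let $M$ be the matroid of an irreducible Coxeter arrangement of rank $n\geq3$. Then $B_c(M)$ is the source of a covering which is not an isomorphism if and only if the type is $B_n$. Up to isomorphism, the only such coverings are the Kummer covering of exponent $2$ from $B_n$ to $A_n$ and, for $n=3$, the map $\phi_2$.
\end{corollary}
\begin{proof}
By \cite[Theorem 1.2]{arw}, every element spans a coarse ray, so $M$ is prime. The irreducible Coxeter arrangements of rank $3$ have $6$, $9$ or $15$ lines, which excludes case (3) of Theorem \ref{main}. In the other cases $M$ has a Cremona basis, and hence a fan automorphism not induced by a matroid automorphism. By \cite[Theorem 7.4]{rw}, this happens only in types $A_n$ and $B_n$. A long line spanned by two basis elements has at least $r+2$ elements in case (1), and $2r+2$ elements in case (2). This excludes $A_n$, and for $B_n$ it forces $r=2$ in case (1) and $r=1$ in case (2). The Cremona basis of $B_n$ is unique \cite[proof of Proposition 7.1]{rw}. So the Kummer covering identifies the roots $x_i+x_j$ and $x_i-x_j$, and its target has type $A_n$.
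\end{proof}

\end{document}
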